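# Exact scaling limit of the transition from linear to nonlinear information processing in neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-size limit of the information processing capacity of a weakly driven, noisy echo state network. Matsumura and Haga found numerically that the capacity for nonlinear tasks rises steeply at a critical input strength, and suggested that the rise becomes discontinuous as the number of nodes $N$ grows. For Gaussian weights, any spectral radius below one and any square-integrable target, we prove that the capacity of the optimal readout converges to an explicit analytic function. For the tanh network at small noise, its argument is proportional to $N\sigma_{\rm in}^6/\sigma_\xi^2$. This proves the observed law $\sigma_{{\rm in},0}\propto\sigma_\xi^{1/3}$ and fixes both size exponents at $1/6$. The transition is therefore a crossover of nonvanishing relative width. When the leading nonlinearity has order $\zeta$, we prove the conjectured noise exponent $1/\zeta$ for very weak noise. At fixed noise, the exponent becomes $(4-\zeta)/3$.

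## I. Introduction

A driven dynamical system stores functions of its past inputs in its present state. Reservoir computing extracts them with a trained linear readout and leaves the dynamics untouched [1,2]. A linear reservoir supplies only linear functions, so it is natural to ask how much nonlinearity a large reservoir needs before it can compute anything else.

Matsumura and Haga [3] studied this question by simulating echo state networks with input strength $\sigma_{\rm in}$ and noise strength $\sigma_\xi$. They found a threshold proportional to $\sigma_\xi^{1/3}$. They conjectured the exponent $\eta=1/\zeta$ for an activation whose first nonlinear term has order $\zeta$. Their threshold decreased as $N^{-\beta}$ and the slope there increased as $N^\alpha$. Fits gave $\alpha>\beta$, which suggested a discontinuous limit, although they could not exclude a common value near $0.18$. They left a theoretical explanation open.

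Earlier theories address neighboring problems. Noisy linear reservoirs were analyzed through the Fisher memory curve [4] and by random matrix methods [5]. Takasu and Aoyagi [6] computed the linear memory of a nonlinear network with $O(\sqrt N)$ readout nodes, and studied nonlinear capacities numerically. Recurrent kernels [7,8] describe inner products of reservoir states. The present problem requires more than these inner products, because the optimal readout inverts the full $N\times N$ covariance and the relevant signal vanishes as $N\to\infty$.

In this work we compute that limit. The cubic term of the activation has size $\sigma_{\rm in}^3$ at each node. The linear signal is much larger, but it occupies few directions and the readout can cancel it at negligible cost. Pooling $N$ nodes then gives the signal-to-noise ratio $N\sigma_{\rm in}^6/\sigma_\xi^2$. The limit is a regression problem in which linear functions are free and nonlinear ones are penalized, much as in the flat limit of kernel regression [9].

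Our setting differs from the simulations of Ref. [3] in two ways. The weights are Gaussian instead of sparse and uniform, and the readout is optimal instead of being fitted to $5N$ samples.

Sections II and III define the capacity and the network. Section IV gives the theorem and its consequences, and Sec. V concludes. Appendices A–D establish the required estimates, and Appendix E proves the theorem.

## II. Information processing capacity

Let $u(t)$ be a random input with $|u(t)|\le1$, and write $u_a=u(-a)$ for $a\ge0$. We assume that no $u_a$ lies in the closed linear span of the constants and the other $u_b$. This holds for any nonconstant i.i.d. input.

Let $\mathcal H$ be the space of square-integrable functions of the input, with inner product $(\cdot,\cdot)$. A target is an element $z\in\mathcal H$ of mean zero and variance one. The capacity of the state $x(0)\in\mathbb R^N$ is

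$$
r_N^2=1-\min_{w_0,w}\mathbb E\,[z-w_0-w\cdot x(0)]^2 .\tag{1}
$$

The expectation is over input and noise, with the network weights fixed. Equivalently, $r_N^2$ is the largest squared correlation between $z$ and a linear readout.

Let $P$ be the orthogonal projection onto the complement of $1,u_0,u_1,\dots$ in $\mathcal H$. The best linear filter has capacity $r^2_{\rm lin}=1-\|Pz\|^2$.

## III. Echo state network

Write $\varepsilon=\sigma_{\rm in}$ and $\sigma=\sigma_\xi$. The network evolves by

$$
x(t)=h(p(t)),\qquad p(t)=Wx(t-1)+\varepsilon v\,u(t)+\sigma\xi(t),\tag{2}
$$

starting from $x(-\tau-1)=0$. The entries of $v$ and $\xi(t)$ are standard Gaussians, and $W_{ij}\sim\mathcal N(0,\rho^2/N)$. All are independent of each other and of the input. The asymptotic spectral radius $\rho\in(0,1)$ is fixed.

The activation $h$ is odd, bounded and smooth, with bounded derivatives, $0\le h'\le1$ and $h'(0)=1$. Let $\zeta\ge3$ be the order of its first nonlinear Taylor term at zero.

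The parameters may depend on $N$. We assume that, for some constant $B$,

$$
\sigma\to\sigma_*\in[0,\infty),\quad \sigma\ge N^{-B},\quad 0<\varepsilon\le N^{-1/B},\quad \tau\to\infty,\quad\tau\le N^B .
$$

In particular, fixed noise is allowed.

For a standard Gaussian $Z$, let $s^2$ solve $s^2=\sigma^2+\rho^2\,\mathbb E h(sZ)^2$. The right side is a contraction in $s^2$, so the solution is unique. Define

$$
q=\mathbb E h(sZ)^2,\quad \chi=\mathbb E h'(sZ),\quad h_n=\mathbb E h^{(n)}(sZ),\quad g=\rho\chi,\quad \kappa=q(1-g^2).\tag{3}
$$

Below, $\kappa$ is evaluated at $\sigma$, and the other constants at $\sigma_*$. As $\sigma\to0$, we have $g\to\rho$ and $\kappa/\sigma^2\to1$.

We consider two regimes, each with an associated order $n$.

- **Regime I:** $h_3\ne0$, and $n=3$.
- **Regime II:** $\sigma/\varepsilon\to0$, and $n=\zeta$.

The tanh network is in regime I at every noise level. Indeed, $h_3=-2$ for $s=0$. For $s>0$, $h_3=s^{-2}\mathbb E[(Z^2-1)h'(sZ)]<0$, because $h'(x)$ decreases with $|x|$.

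## IV. Results

### A. Scaling function

Let $(f_j)_{j\ge0}$ be the unique positive sequence satisfying

$$
f_{j+1}=g^2f_j\,(f_0+\dots+f_j),\qquad \sum_{j\ge0}f_j=1.\tag{4}
$$

Appendix D identifies it as the limiting Fisher memory curve of the network. For two input histories, set

$$
\Gamma_j(u,u')=\sum_{a\ge0}g^{2a}u_{j+a}u'_{j+a}.
$$

Let $(Y_j,Y_j')$ be centered Gaussians with variances $\Gamma_j(u,u)$ and $\Gamma_j(u',u')$ and covariance $\Gamma_j(u,u')$. Write $[Y^n]=Y^n-n\,\mathbb E(Y^{n-1})Y$ for $Y^n$ with its linear component removed. Define

$$
K(u,u')=\sum_{j\ge0}f_j\,\mathbb E\big([Y_j^n][Y_j'^{\,n}]\big).\tag{5}
$$

For $n=3$, this is $K=6\sum_jf_j\Gamma_j^3$. We regard $K$ as a bounded positive integral operator on $\mathcal H$. Let $\nu$ be the spectral measure of $PKP$ at $Pz$, and put

$$
F(\lambda)=1-\big(Pz,(1+\lambda PKP)^{-1}Pz\big)=r_{\rm lin}^2+\int\frac{\lambda t}{1+\lambda t}\,d\nu(t).\tag{6}
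$$

**Theorem.** *In either regime, let*

$$
\lambda_N=\Big(\frac{h_n}{n!}\Big)^2\frac{N\varepsilon^{2n}}{\kappa}.\tag{7}
$$

*The following hold in probability over $W$ and $v$.*

1. *If $\lambda_N\to\lambda\in(0,\infty)$, then $r_N^2\to F(\lambda)$.*
2. *If $\lambda_N\to0$, then $r_N^2\le r_{\rm lin}^2+o(1)$. If also $N\varepsilon^2/\sigma^2\to\infty$, then $r_N^2\to r^2_{\rm lin}$.*
3. *If $\lambda_N\to\infty$, then $r_N^2\ge F(\infty)-o(1)$.*

The function $F$ is analytic for $\lambda>0$. Since $\nu$ has mass at most one, Eq. (6) gives, for every task,

$$
0\le \frac{dF}{d\ln\varepsilon}=2n\int\frac{\lambda t}{(1+\lambda t)^2}\,d\nu(t)\le\frac n2 .\tag{8}
$$

The limit is nonrandom, so the fluctuations between network realizations vanish throughout the transition.

### B. XOR task

Let the $u_a$ be independent and uniform on $\{0,1\}$. The standardized XOR target with delay $k\ge1$ is $z=-(2u_0-1)(2u_k-1)$, and $r^2_{\rm lin}=0$.

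**Corollary 1.** *In regime I,*

$$
\frac{\lambda t_-}{1+\lambda t_-}\le F(\lambda)\le\frac{\lambda t_+}{1+\lambda t_+},\qquad
t_-=\tfrac98f_0g^{2k}(1+g^{2k}),\quad t_+=\frac{2-g^2}{2-2g^2}\,t_- .\tag{9}
$$

*Proof.* Put $U_S=\prod_{a\in S}u_a$. Since $u_a^2=u_a$, expanding the kernel gives $K=\sum_{1\le|S|\le3}p_S\,U_S\otimes U_S$ with all $p_S>0$. Only $j=0$ contributes to sets containing $0$, and

$$
p_{\{0,k\}}=18f_0g^{2k}(1+g^{2k}),\qquad p_{\{0,k,c\}}=36f_0g^{2k+2c}.
$$

We have $PU_{\{0,k\}}=-z/4$ and $(z,U_{\{0,k,c\}})=-1/8$. All other $U_S$ are orthogonal to $z$. Hence

$$
PKP\succeq t_-\,z\otimes z,\qquad (z,Kz)=t_-+\tfrac1{64}\sum_{c\ne0,k}p_{\{0,k,c\}}\le t_+ .
$$

Operator monotonicity of the inverse gives the lower bound in Eq. (9). Jensen's inequality in Eq. (6) gives the upper bound. ∎

Both bounds are logistic functions of $\ln\varepsilon$ with exponent $6$, which is the functional form fitted in Ref. [3]. For tanh at small noise, the lower bound reaches $1/2$ at

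$$
\varepsilon_0\simeq\left[\frac{8\sigma^2}{Nf_0\,\rho^{2k}(1+\rho^{2k})}\right]^{1/6}.\tag{10}
$$

At $\rho=0.8$, the midpoints of the two bounds differ by about 11% in $\varepsilon$, for every delay $k$.

### C. Scaling for the network size

For $p\in(0,1)$, let $\varepsilon_p$ be any input strength in $(0,N^{-1/B}]$, with $B>6$, at which the realization-averaged XOR capacity equals $p$. We measure the location of the transition by $\varepsilon_{1/2}$ and its sharpness by $(\varepsilon_{3/4}-\varepsilon_{1/4})^{-1}$.

**Corollary 2.** *In regime I,*

$$
\varepsilon_p\sim\left(\frac{36\,\kappa\,F^{-1}(p)}{h_3^2\,N}\right)^{1/6},\qquad
\lim_{N\to\infty}\frac{\varepsilon_{3/4}}{\varepsilon_{1/4}}\ge3^{1/3}.\tag{11}
$$

*Thus $\alpha=\beta=1/6$ for every delay and every fixed noise level.*

*Proof.* By Eqs. (6) and (9), $F$ increases strictly from $0$ to $1$. The theorem shows that every subsequential limit of $\lambda_N$ at $\varepsilon_p$ equals $F^{-1}(p)$. This proves the first formula.

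Here $\nu$ is a probability measure, so Jensen's inequality gives $\lambda F'\le F(1-F)$. Integrating, $F^{-1}(3/4)\ge9F^{-1}(1/4)$, which proves the second formula. ∎

Consequently, no rescaling of $\varepsilon$ by an $N$-dependent factor turns the rise into a jump. The value $1/6$ is close to the possible common exponent $0.18$ mentioned in Appendix B of Ref. [3].

A jump does occur in the variable $\ln\varepsilon/\ln N$. At fixed noise and $\varepsilon=N^{-b}$, the XOR capacity tends to $1$ for $0<b<1/6$ and to $0$ for $b>1/6$.

### D. Scaling for the noise intensity

For $\zeta=3$, Eq. (11) gives $\varepsilon_p\asymp\sigma^{1/3}N^{-1/6}$, however slowly $\sigma$ tends to zero. For $\zeta>3$, the order of the limits matters.

*Very weak noise.* Suppose that $N\sigma^{2\zeta-2}\to0$. Then the scale

$$
\varepsilon\asymp\sigma^{1/\zeta}N^{-1/(2\zeta)}\tag{12}
$$

lies in regime II. The Hermite expansion of Eq. (5) gives $K\succeq\zeta!\,f_0\Gamma_0^\zeta$, which contains $U_{\{0,k\}}\otimes U_{\{0,k\}}$ with positive weight. As in Corollary 1, $F$ rises from $0$ to $1$ on this scale. This proves the conjectured exponent $\eta=1/\zeta$ in this regime.

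*Fixed small noise.* Noise creates an effective cubic term, since Eq. (3) gives $|h_3|\asymp\sigma^{\zeta-3}$. Regime I then applies. Taking $N\to\infty$ first, Eqs. (9) and (11) give

$$
\lim_{N\to\infty}N^{1/6}\varepsilon_p\asymp\sigma^{(4-\zeta)/3}\qquad(\sigma\to0).\tag{13}
$$

For $\zeta=5$, the exponent changes from $1/5$ to $-1/3$. In a sufficiently large quintic network, more noise therefore lowers the input needed to compute XOR.

### E. Other tasks

Part 2 of the theorem gives a plateau at $r^2_{\rm lin}$ for $\sigma N^{-1/2}\ll\varepsilon\ll\sigma^{1/3}N^{-1/6}$ when $\zeta=3$. Noise-independent plateaus of this kind were reported in Ref. [3].

For binary input in regime I, all $p_S$ are positive. Thus $F(\infty)$ is exactly the fraction of the variance of $z$ carried by polynomials of degree at most three in $u_0,u_1,\dots$. For the delay task, $r_{\rm lin}^2=1$ and $F\equiv1$, so nothing happens at the scale $\sigma^{1/3}N^{-1/6}$.

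## V. Conclusion

For the optimal readout of a Gaussian echo state network, the onset of nonlinear processing is described by the analytic function (6). This determines the noise exponent, both size exponents and the shape of the crossover.

We have not proved universality for non-Gaussian weights or estimated finite-size corrections. Nor have we computed the capacity of a readout fitted to $O(N)$ samples. Its squared correlation on independent data cannot exceed $r_N^2$. By Eq. (9), its XOR capacity therefore stays below one at every bounded multiple of the threshold (10), but its exact limit remains open.

## Appendix A: A priori estimates

We use $\langle y,y'\rangle=y\cdot y'/N$, $\|y\|_\ell^\ell=N^{-1}\sum_i|y_i|^\ell$ and $\operatorname{tr}=N^{-1}\operatorname{Tr}$. The Euclidean norm is $|y|$, and matrices carry the operator norm. Products of vectors are coordinatewise. Fix $\rho_1\in(\rho,1)$ and put $A=\chi W$.

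Until the last step of Appendix E, we assume $\tau=O(\log^2N)$. Unless it is explicitly averaged, the input is a fixed sequence with $|u|\le1$, and bounds are uniform in it.

We write $X\prec Y$ if every $L^p$ norm of $X$ is at most $N^\delta Y$, for every $\delta>0$ and large $N$. An event is *overwhelming* if it fails with probability at most $e^{-N^c}$.

The states, their derivatives and their Jacobians are bounded by a power $O(\tau)$ of $N+\|W\|+|v|+\sum_t|\xi(t)|$. When a factor $\varepsilon$ or $\sigma$ is claimed below, the crude bound carries it too. Its moments are $e^{O(\log^3N)}$, so estimates on overwhelming events also hold in all moments.

We use the Gaussian conditioning method of Refs. [10,11]. Call $y_1,\dots,y_M$ *queries* if each $y_i$ is a function of $Wy_1,\dots,Wy_{i-1}$ and of variables independent of $W$.

**Lemma 1.** *The following hold simultaneously for vectors in the span of the queries.*

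*(a) $|Wy|\le\rho(1+\sqrt{M/N}+t)|y|$, with probability at least $1-e^{-Nt^2/2}$.*

*(b) If $M$ is polylogarithmic in $N$, then $\|Wy\|_\ell\le C_\ell\|y\|_2$ overwhelmingly, for each $2\le\ell<\infty$. Also,*

$$
\langle Wy,Wy'\rangle=\rho^2\langle y,y'\rangle+O(\theta)\|y\|_2\|y'\|_2,\qquad \langle v,Wy\rangle=O(\theta)\|y\|_2,
$$

*where $\theta\prec N^{-1/2}$.*

*(c) Suppose $M$ and the $\|y_i\|_2$ are bounded. Take a fixed smooth function, with polynomially bounded derivatives, of the coordinates of the $Wy_i$, of $v$ and of finitely many $\xi(t)$. Its empirical average equals its Gaussian expectation up to an error $\prec N^{-1/2}$. In that expectation the $Wy_i$ have covariances $\rho^2\langle y_i,y_j\rangle$ and are independent of $v$ and $\xi$.*

*Proof.* Orthonormalize the queries in order, completing arbitrarily if one is dependent. We may assume $M\le N$. Given the earlier products, the restriction of $W$ to the orthogonal complement of the earlier queries is still Gaussian. Hence the images of the orthonormal vectors, multiplied by $\sqrt N/\rho$, form an $N\times M$ standard Gaussian matrix $G$. It is independent of the auxiliary variables.

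The Gordon and Chevet inequalities [12] give

$$
\mathbb E\|G\|\le\sqrt N+\sqrt M,\qquad \mathbb E\|G\|_{2\to\ell}\le C_\ell(N^{1/\ell}+\sqrt M),
$$

with unnormalized norms. Both norms are 1-Lipschitz in $G$. Gaussian concentration gives (a) and the first part of (b). The normalized Gram matrix of the columns of $(v,G)$ differs from the identity by $\prec N^{-1/2}$, which gives the rest of (b).

Finally, each $Wy_i$ equals $G$ times a bounded coefficient vector. The law of large numbers for the independent rows, applied on a net of coefficient vectors in fixed dimension, gives (c). ∎

Let $\tilde X(t)=\operatorname{diag}h'(p(t))$ and $J_k^\varepsilon=\tilde X(0)W\tilde X(-1)\cdots W\tilde X(-k)$.

**Lemma 2.** *The following hold uniformly in time, in $|\varepsilon|\le1$ and in bounded $\sigma\ge0$.*

*(a) Every partial derivative of $p(t)$ and $x(t)$ in $(\varepsilon,\sigma)$ has each norm $\|\cdot\|_\ell$, $\ell<\infty$, bounded in all moments. In particular, its supremum norm is $\prec1$.*

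*(b) Overwhelmingly, $\|W^k\|$ and $\|\tilde X(t)W\cdots W\tilde X(t-k)\|$ are at most $C(k+1)^{3/2}\rho^k$ for $k\le\tau$.*

*(c) Two copies with the same $W,v,u,\xi,\varepsilon$ and noise levels $\sigma,\hat\sigma$ satisfy, overwhelmingly,*

$$
\|x(t)-\hat x(t)\|_2\le\rho_1\|x(t-1)-\hat x(t-1)\|_2+C|\sigma-\hat\sigma|.
$$

*Proof.* For (a), take the states and their derivatives as queries and induct on the order. A derivative $\partial x(t)$ equals $\tilde X(t)W\partial x(t-1)$ plus terms involving $v$, $\xi(t)$ and products of lower derivatives of $p(t)$, with bounded coefficients. Hölder's inequality and Lemma 1(a) give

$$
\|\partial x(t)\|_2\le\rho_1\|\partial x(t-1)\|_2+C.
$$

The case of order zero uses $|h(y)|\le|y|$. Lemma 1(b) upgrades the bound to every $\ell$. Part (c) follows from Lemma 1(a) in the same way.

For (b), let $k\ge1$ and split the coordinate basis into at most $k^3$ blocks of size at most $\lceil N/k^3\rceil$. Query the trajectory, which determines the diagonal matrices, and then propagate one block through the product. This takes at most $2N/k^2$ queries. By Lemma 1(a) with $t=1/k$, the product restricted to that block has norm at most $\rho^k(1+3/k)^k\le e^3\rho^k$. Summing squared norms over the blocks proves (b). ∎

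Part (a) gives $\|p^\varepsilon-p^0\|_\infty\prec\varepsilon$ and $\|p^0\|_\infty\prec\sigma$, where the superscript is the input strength. Telescoping the products and using (b) yields

$$
\|J_k^\varepsilon-J_k^0\|\prec\varepsilon,\qquad \|J_k^0-W^k\|\prec\sigma .\tag{A1}
$$

We also use two standard facts. First, $A$ converges in $*$-distribution to a circular element of variance $g^2$ [13]. In particular, $\operatorname{tr}A^a(A^b)^T\to\delta_{ab}g^{2a}$. Second, any fixed polynomial $M$ in $A,A^T$ has an orthogonally invariant law. Concentration on the orthogonal group [12] gives

$$
|M_{ii'}-\delta_{ii'}\operatorname{tr}M|\prec N^{-1/2}.\tag{A2}
$$

## Appendix B: Mean response

Define

$$
m(u)=\mathbb E_\xi x(0),\qquad B_a=\mathbb E_\xi J_a^0,\qquad L(u)=\sum_{a\le\tau}u_aB_av,\qquad \gamma=\frac{h_n\varepsilon^n}{n!}.
$$

Each $B_a$ depends on $W$ alone. For a fixed depth $D$, set

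$$
y_j=\sum_{a=0}^{D-j}u_{j+a}A^av,\qquad H_j=y_j^n-n\,\mathbb E_v[y_j^{n-1}]\,y_j,\qquad H(u)=\sum_{j=0}^DA^jH_j .
$$

**Lemma 3.** *For each fixed $a$, $\mathbb E\|B_av-\chi A^av\|_2^2\to0$. Moreover,*

$$
m(u)=\varepsilon L(u)+\gamma H(u)+\varepsilon^n\sum_{a\le D}c_a(u)A^av+\varepsilon^n\Delta(u).\tag{B1}
$$

*Here the $c_a$ are bounded nonrandom functions depending on $D$, and $\lim_{D\to\infty}\limsup_{N\to\infty}\mathbb E\|\Delta\|_2^2=0$.*

*Proof.* All vector estimates are in mean square for $\|\cdot\|_2$.

*Step 1: Taylor expansion.* The symmetry $(\varepsilon,\xi)\to(-\varepsilon,-\xi)$ makes $m$ odd in $\varepsilon$, and its derivative at zero is $L$. In regime I, Lemma 2(a) gives

$$
m=\varepsilon L+\frac{\varepsilon^n}{n!}\,\partial_\varepsilon^nm\big|_{\varepsilon=0}+o(\varepsilon^n).\tag{B2}
$$

In regime II, all derivatives of $x$ in $(\varepsilon,\sigma)$ of total order $2,\dots,n-1$ vanish at $(0,0)$. Hence $\partial_\varepsilon^jm|_{\varepsilon=0}=O(\sigma^{n-j})$ for $2\le j<n$. Since $\sigma/\varepsilon\to0$, Eq. (B2) holds again.

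*Step 2: reduction to finite depth.* Let $\hat x$ follow Eq. (2) with noise level $\sigma_*$, starting from $\hat x(-D-1)=h(s\xi(-D-1))$. Lemma 2 applies to it, with constants independent of $D$. For each fixed $\varepsilon\in[-1,1]$,

$$
x(0)-\hat x(0)=O(\rho_1^D)+o(1).\tag{B3}
$$

*Step 3: mean-field trajectory.* Put $\Phi(b,d)=\mathbb Eh(b+\sqrt d\,Z)$. Starting at time $-D-1$ from $\mu=0$, $V=0$ and $d=s^2$, define

$$
\begin{aligned}
b(t)&=W\mu(t-1)+\varepsilon vu(t),\qquad \mu(t)=\Phi(b(t),d_t),\\
V_{t+1}&=\varepsilon^2u(t+1)^2+\rho^2\,\mathbb E\Phi(\sqrt{V_t}Z,d_t)^2,\\
d_{t+1}&=\sigma_*^2+\rho^2\big[\mathbb Eh(\sqrt{V_t+d_t}\,Z)^2-\mathbb E\Phi(\sqrt{V_t}Z,d_t)^2\big].
\end{aligned}
$$

Let $\hat x'$ be a copy of $\hat x$ with independent noise. We claim that $\mu$, $\hat x-\mu$ and $\hat x'-\mu$ are asymptotically orthogonal at each time. Their squared norms tend to $\mathbb E\Phi(\sqrt{V_t}Z,d_t)^2$ for $\mu$, and to the bracket in the last line for the other two.

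The claim holds initially. If it holds at time $t-1$, Lemma 1(c) shows that $b(t)$, $\hat p(t)-b(t)$ and $\hat p'(t)-b(t)$ have the empirical law of independent Gaussians with variances $V_t,d_t,d_t$. Given $b$, the two variables $h(b+\sqrt{d_t}Z)-\Phi(b,d_t)$ are centered and independent. This proves the claim at time $t$. Therefore, for fixed $\varepsilon$ and $D$,

$$
\mathbb E\|\mathbb E_\xi\hat x(0)-\mu(0)\|_2^2=\mathbb E\langle\hat x(0)-\mu(0),\hat x'(0)-\mu(0)\rangle\to0.\tag{B4}
$$

*Step 4: comparison of derivatives.* Suppose a Hilbert-valued function has norm at most $\delta$ at $0,\theta,\dots,j\theta$ and a bounded $(j+1)$-st derivative. By finite differences, its $j$-th derivative at zero has norm at most $2^j\delta\theta^{-j}+C\theta$.

Apply this to $m-\mathbb E_\xi\hat x(0)$, using Eq. (B3) and derivative bounds uniform in $D$. Then apply it to $\mathbb E_\xi\hat x(0)-\mu(0)$ at fixed $D$, using Eq. (B4). The derivatives of $\mu$ are bounded as in Lemma 2(a), since $\partial_d\Phi=\frac12\partial_b^2\Phi$ and $d_t$ is smooth in $\varepsilon^2$.

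It follows that the first and $n$-th derivatives of $m$ and $\mu(0)$ at $\varepsilon=0$ agree, up to an error that vanishes as $N\to\infty$ and then $D\to\infty$.

*Step 5: coefficients.* Write $\mu=\sum_i\varepsilon^i\mu^{(i)}$ for the Taylor expansion. At $\varepsilon=0$ we have $d_t=s^2$, so $\mu^{(1)}(-j)=\chi y_j$. Taking an input with a single nonzero entry proves the first assertion of the lemma.

In regime I, write $d_{-j}=s^2+\varepsilon^2d_j'(u)+O(\varepsilon^4)$. Then

$$
\mu^{(3)}(-j)=A\mu^{(3)}(-j-1)+\tfrac16h_3y_j^3+\tfrac12h_3d_j'(u)\,y_j .
$$

In regime II, $d_t=0$ and $\mu^{(n)}(-j)=A\mu^{(n)}(-j-1)+(h_n/n!)\,y_j^n$.

By Eq. (A2), the coordinates of $\mathbb E_v y_j^{n-1}$ converge to a common nonrandom value. Thus $y_j^n-H_j$ is asymptotically a scalar multiple of $y_j$. Solving the recursion and inserting it in Eq. (B2) proves Eq. (B1). ∎

## Appendix C: Noise covariance

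Let $\Sigma=\mathbb E_u\operatorname{Cov}_\xi x(0)$, and let $\Sigma_0$ be its value at $\varepsilon=0$. The matrix $\Sigma_0$ depends on $W$ alone. Put $S=\sum_{k\le\tau}A^k(A^k)^T$.

Part (c) below is a weak form of the linear equivalence proposed by Shen and Hu and derived by Clark and by Wakhloo (see Ref. [14]). We prove the form needed here, using their decomposition into a linear response and a residual.

**Lemma 4.** *(a) With probability tending to one, $c\sigma^2\preceq\Sigma_0\preceq C\sigma^2$. (b) $\|\Sigma-\Sigma_0\|\prec\varepsilon\sigma^2$. (c) $\operatorname{tr}|\Sigma_0/\kappa-S|\to0$ in probability.*

*Proof.* We have $\partial x(0)/\partial\xi(-k)=\sigma J_k^\varepsilon$. The Gaussian Poincaré inequality and Lemma 2(b) give

$$
\|\Sigma_0\|\le\sigma^2\sum_k\mathbb E_\xi\|J_k^0\|^2\le C\sigma^2 .
$$

The same inequality and Eq. (A1) give $\|\operatorname{Cov}_\xi(x^\varepsilon-x^0)\|\prec\varepsilon^2\sigma^2$. Part (b) follows by Cauchy–Schwarz.

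For the lower bound, take $\varepsilon=0$ and $a=Wx(-1)$. This vector is centered, and the upper bound at time $-1$ gives $\mathbb E_\xi a_i^2\le C\sigma^2$ for every $i$. Given the past, the coordinates of $x(0)$ are independent. Projection onto $Z$ gives

$$
\operatorname{Var}_Z h(a_i+\sigma Z)\ge\sigma^2\big(\mathbb E_Zh'(a_i+\sigma Z)\big)^2 .
$$

On the event $|a_i|\le C'\sigma$, which has probability at least $1/2$, the right side is at least $c\sigma^2$. This proves (a).

For (c), we use the following bound for centered random vectors:

$$
\operatorname{tr}|\operatorname{Cov}X-\operatorname{Cov}Y|\le(\mathbb E\|X-Y\|_2^2)^{1/2}\big[(\mathbb E\|X\|_2^2)^{1/2}+(\mathbb E\|Y\|_2^2)^{1/2}\big].\tag{C1}
$$

If $\sigma_*=0$, Lemma 2(a) gives $x(0)/\sigma=\sum_kW^k\xi(-k)+O(\sigma)$, and (c) follows.

Suppose $\sigma_*>0$. Take $\hat x$ from Appendix B at $\varepsilon=0$, and set $e(t)=\hat x(t)-A\hat x(t-1)$. Then

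$$
\hat x(0)=\sum_{k\le D}A^ke(-k)+O(\rho_1^D).
$$

By Eqs. (B3) and (C1), it suffices to show that $\mathbb E_\xi e(t)e(t')^T-\kappa\delta_{tt'}I$ tends to zero in normalized Frobenius norm.

Let $e'$ belong to an independent-noise copy, and put $O_t=e(t)\cdot e'(t)/\sqrt N$. The expected squared norm in question is

$$
\mathbb E[O_tO_{t'}]-2\kappa\delta_{tt'}\mathbb E\|e(t)\|_2^2+\kappa^2\delta_{tt'}.\tag{C2}
$$

By induction and Lemma 1(c), the Gram matrix of all the vectors $\hat x(t),\hat x'(t)$ differs from $qI$ by $\prec N^{-1/2}$.

Condition on the noises up to time $t-1$ and on all products with $W$ used up to that time. The pairs $(a_i,a_i')=((W\hat x(t-1))_i,(W\hat x'(t-1))_i)$ are then independent Gaussian pairs. Their means come from the projections onto earlier queries and are $\prec N^{-1/2}$ by Lemma 1(b). Their covariances differ from $\rho^2qI$ by $\prec N^{-1/2}$.

Now $e_i(t)=\psi(a_i,\xi_i(t))$, where $\psi(a,\xi)=h(a+\sigma_*\xi)-\chi a$. Under the reference law $a\sim\mathcal N(0,\rho^2q)$, Gaussian integration by parts gives

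$$
\mathbb E\psi=\mathbb E\,\partial_a\psi=0,\qquad \mathbb E\psi^2=q(1-g^2).
$$

Regard $\mathbb E[e_ie_i']$ as a function of the conditional means and covariances. It vanishes at the reference point together with its gradient, because each first derivative contains a factor $\mathbb E\psi$ or $\mathbb E\,\partial_a\psi$. It is therefore $\prec N^{-1}$.

Thus $O_t$ has conditional mean $\prec N^{-1/2}$ and conditional variance $\kappa^2+o(1)$. Earlier $O_{t'}$ are determined by the conditioning, so $\mathbb E[O_tO_{t'}]=\kappa^2\delta_{tt'}+o(1)$. Also $\mathbb E\|e(t)\|_2^2=\kappa+o(1)$. Hence the expression (C2) tends to zero. ∎

Put $R=\kappa\Sigma_0^{-1}$ on the event in Lemma 4(a), and $R=0$ otherwise. Then $R$ depends only on $W$, and $\|R\|\le C$.

## Appendix D: Fisher memory curve and limiting kernel

The next proof uses rotation symmetry and free integration by parts, as did Zavatone-Veth's computation of the spectrum of $S$ [15].

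**Lemma 5.** *In probability, $\operatorname{tr}[(A^j)^TRA^l]\to\delta_{jl}f_j$, where $f_j$ is given by Eq. (4).*

*Proof.* By Lemma 4(c), we may replace $R$ by $S^{-1}$. Lemma 2(b) allows us to truncate $S$ and approximate its inverse by polynomials in norm. The limit is therefore $\operatorname{tr}(\mathsf a^{*j}\mathsf S^{-1}\mathsf a^l)$, where $\mathsf a$ is circular of variance $g^2$ and $\mathsf S=\sum_k\mathsf a^k\mathsf a^{*k}$.

This vanishes for $j\ne l$, because $\mathsf a$ and $e^{i\theta}\mathsf a$ have the same distribution. Call the diagonal values $f_j$. They are positive, and $\sum_jf_j=\operatorname{tr}(\mathsf S^{-1}\mathsf S)=1$.

For a word $M$ in $\mathsf a,\mathsf a^*$, the noncrossing pairing formula [13] gives

$$
\operatorname{tr}(M\mathsf a)=g^2\sum_{M=M_1\mathsf a^*M_2}\operatorname{tr}M_1\operatorname{tr}M_2 .
$$

It extends to $M=\mathsf a^{*(j+1)}\mathsf S^{-1}\mathsf a^j$ through the Neumann series for $\mathsf S^{-1}$. The resulting sums converge absolutely, since $\|\mathsf a^k\|$ decays geometrically.

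Among the explicit factors $\mathsf a^*$, rotation symmetry leaves only the first, which contributes $g^2f_j$. The factors inside $\mathsf S^{-1}$ contribute

$$
-g^2\sum_{k>i\ge0}\operatorname{tr}(\mathsf a^{*(j+1)}\mathsf S^{-1}\mathsf a^k\mathsf a^{*i})\,\operatorname{tr}(\mathsf a^{*(k-1-i)}\mathsf S^{-1}\mathsf a^j)=-g^2f_j\sum_{i\ge0}f_{j+1+i},
$$

since only $k=i+j+1$ survives. Hence $f_{j+1}=g^2f_j(1-\sum_{l>j}f_l)$, which is Eq. (4). Every term of the recursion increases with $f_0$, so the normalization determines the sequence uniquely. ∎

Let $K^D$ be the kernel (5) with its sums restricted to $j\le D$ and $a\le D-j$. Then $K^D\to K$ uniformly.

**Lemma 6.** *(a) $\langle H(u),RH(u')\rangle\to K^D(u,u')$ in mean square. (b) If a matrix $M$ depends only on $W$ and $\|M\|\prec1$, then $\langle H(u),Mv\rangle\prec N^{-1/2}$.*

*Proof.* Given $W$, both quantities are polynomials of bounded degree in $v$, with gradients of Euclidean norm $\prec N^{-1/2}$. The Poincaré inequality and Gaussian hypercontractivity bound their fluctuations by $\prec N^{-1/2}$. It remains to compute their means.

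Integration by parts gives $\mathbb E_v[H_jv^T]=0$, which proves (b).

For (a), the $(i,i')$ entry of $\mathbb E_v[H_j(u)H_l(u')^T]$ is a polynomial in the variances and covariance of $y_{j,i}(u)$ and $y_{l,i'}(u')$. It is divisible by the cube of the covariance, because the linear Hermite component has been removed. By Eq. (A2), the off-diagonal entries are $\prec N^{-3/2}$, and the diagonal entries converge to a common value. For $j=l$, that value is the Gaussian expectation in the $j$-th term of $K^D$.

The matrix is thus asymptotically scalar in normalized Frobenius norm. Taking its trace against $(A^l)^TRA^j$ and applying Lemma 5 proves (a). ∎

## Appendix E: Proof of the theorem

Write $o_D(1)$ for a term that tends to zero in probability as $N\to\infty$ and then $D\to\infty$. The bounds above are uniform in the input, so they may be integrated over it. Splitting the state into its conditional mean and noise gives

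$$
1-r_N^2=\min_{w_0,w}\big\{\mathbb E_u[z-w_0-w\cdot m(u)]^2+w^T\Sigma w\big\}.\tag{E1}
$$

Fix $\lambda\in[0,\infty)$ and put $\varphi=(1+\lambda PKP)^{-1}Pz$. Then $\varphi$ is orthogonal to $1$ and to every $u_a$, and

$$
z=\varphi+\lambda K\varphi+\ell,\qquad 1-F(\lambda)=(\varphi,z)=\|\varphi\|^2+\lambda(\varphi,K\varphi),\tag{E2}
$$

where $\ell$ lies in the closed span of $1,u_0,u_1,\dots$. Set $\bar H=\mathbb E_u[\varphi H]$. Lemma 6 gives $\langle\bar H,R\bar H\rangle\to(\varphi,K^D\varphi)$. In particular, $\|\bar H\|_2$ is bounded with probability tending to one, uniformly in $D$. Recall that $\lambda_N=N\gamma^2/\kappa$.

**Lower bound on the error.** Suppose $\lambda_N\to\lambda$. For any centered $\psi\in\mathcal H$, use $y^2\ge2\psi y-\psi^2$ in Eq. (E1) and minimize over $w$. This gives

$$
1-r_N^2\ge2(\psi,z)-\|\psi\|^2-\mathbb E_u[\psi m]^T\Sigma^{-1}\mathbb E_u[\psi m].\tag{E3}
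$$

The assumption on the input provides centered $u_a^*\in\mathcal H$ with $(u_a^*,u_b)=\delta_{ab}$. Choose

$$
\psi=\varphi-\frac{\varepsilon^{n-1}}{\chi}\sum_{a\le D}(\varphi,c_a)\,u_a^* .
$$

Then $\psi\to\varphi$. We have $\mathbb E_u[\varphi L]=0$, and by Lemma 3 the correction to $\varphi$ cancels the terms $c_aA^av$ in Eq. (B1). Thus

$$
\|\mathbb E_u[\psi m]-\gamma\bar H\|_2=\varepsilon^n\,o_D(1).
$$

Lemma 4 gives $\|\kappa\Sigma^{-1}-R\|\to0$ in probability. The last term in Eq. (E3) is therefore $\lambda(\varphi,K\varphi)+o_D(1)$. By Eq. (E2),

$$
1-r_N^2\ge1-F(\lambda)-o(1).
$$

**Upper bound on the error.** We first construct a readout for $\lambda K\varphi$, assuming $\lambda>0$ and $\lambda_N$ bounded away from zero. Let $\Pi$ be the orthogonal projection onto the span of $W^av$, $0\le a\le\tau$. Put

$$
b=R\bar H,\qquad w_1=\frac{\lambda}{N\gamma}(1-\Pi)b .
$$

Iterating Lemma 1(b) shows that the Gram matrix of the vectors $\rho^{-a}W^av$ differs from the identity by $\prec N^{-1/2}$. By Lemmas 2(b) and 6(b), their overlaps with $b$ are $\prec N^{-1/2}$. Hence, for every $\delta>0$, $\|\Pi b\|_2\le N^{-1/2+\delta}$ with probability tending to one.

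Since $(1-\Pi)W^av=0$, the linear signal contributes

$$
w_1\cdot\varepsilon L(u)=\frac{\lambda\varepsilon}{\gamma}\sum_{a\le\tau}u_a\big\langle b-\Pi b,(B_a-W^a)v\big\rangle .
$$

Equation (A1) gives $\|B_a-W^a\|\prec\sigma$. Apply Lemma 6(b) to the term with $b$, and Cauchy–Schwarz to the term with $\Pi b$. Uniformly in $u$, the contribution is

$$
O\!\left(\frac{\varepsilon\sigma N^{-1/2+2\delta}}{|\gamma|}\right)=O\big(\varepsilon N^{2\delta}\lambda_N^{-1/2}\big),
$$

which tends to zero when $2\delta<1/B$.

The projection also removes the terms $c_aA^av$ from Eq. (B1). Lemmas 4 and 6 now give

$$
\|w_1\cdot m-\lambda K\varphi\|=o_D(1),\qquad w_1^T\Sigma w_1=\frac{\lambda^2}{\lambda_N}(\varphi,K\varphi)+o_D(1).\tag{E4}
$$

Next, approximate $\ell$ in $\mathcal H$ by a finite sum $w_0+\sum_a\ell_au_a$, and put

$$
w_2=\frac1{N\varepsilon\chi}\sum_a\ell_a\,g^{-2a}A^av .
$$

We have $\langle A^av,B_{a'}v\rangle\to\chi g^{2a}\delta_{aa'}$ by Lemma 3. The norms $\|B_{a'}v\|_2$ decay geometrically by Lemma 2(b), and $m-\varepsilon L=O(\varepsilon^n)$ by Eq. (B2). Therefore $w_2\cdot m\to\sum_a\ell_au_a$ in $\mathcal H$. The noise cost is $w_2^T\Sigma w_2=O(\sigma^2/(N\varepsilon^2))$, which tends to zero whenever $\lambda_N$ is bounded away from zero.

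Insert $w=w_1+w_2$ in Eq. (E1). Let $N\to\infty$, then $D\to\infty$, and finally refine the approximation of $\ell$. There are three cases.

- If $\lambda_N\to\lambda>0$, the error is at most $\|\varphi\|^2+\lambda(\varphi,K\varphi)+o(1)=1-F(\lambda)+o(1)$. Together with the lower bound, this proves part 1.
- If $\lambda_N\to0$ and $N\varepsilon^2/\sigma^2\to\infty$, take $\lambda=0$ and $w_1=0$. Together with the lower bound, this proves part 2.
- If $\lambda_N\to\infty$, the noise cost in Eq. (E4) vanishes. The error is at most $\|\varphi\|^2+o(1)\le1-F(\lambda)+o(1)$ for every fixed $\lambda$. This proves part 3.

**Long runs.** It remains to allow $2\tau_0<\tau\le N^B$, where $\tau_0=\lceil\log^2N\rceil$. Divide the run at times $-\tau-1=t_0<\dots<t_M=0$, with gaps between $\tau_0$ and $2\tau_0$. Let $X_i$ be the copy restarted from zero at time $t_i$.

By a union bound, Lemma 2 holds overwhelmingly for every $X_i$ over its first two intervals. Since $h$ is bounded, part (c) gives

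$$
|X_{i-1}(t_{i+1})-X_i(t_{i+1})|\le\delta_N:=C\sqrt N\rho_1^{\tau_0}.
$$

This is smaller than every power of $1/N$.

Suppose $|x(t_i)-X_{i-1}(t_i)|\le2\delta_N$. Linearizing along $X_{i-1}$ and using Lemma 2(b), the distance $d_k$ after $k$ further steps satisfies

$$
d_k\le C\rho_1^kd_0+C\sum_{j<k}\rho_1^{k-1-j}d_j^2 .
$$

Induction gives $d_k\le2C\rho_1^kd_0$, which is at most $\delta_N$ at time $t_{i+1}$. Hence $|x(t_{i+1})-X_i(t_{i+1})|\le2\delta_N$. By induction on $i$, the states $x(0)$ and $X_{M-1}(0)$ differ in mean square by less than every power of $1/N$.

By Lemma 4 and $\sigma\ge N^{-B}$, both states have covariance at least $c\sigma^2$ with probability tending to one. Their optimal readouts then have norm $O(1/\sigma)$, so their capacities differ by $o(1)$. The copy $X_{M-1}$ has warm-up $O(\log^2N)$, for which the theorem has been proved. ∎
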